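\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\Or}{\mathsf O}
\newcommand{\FT}{\mathrm{FT}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\sF}{\mathsf F}
\newcommand{\sT}{\mathsf T}
\newcommand{\sC}{\mathsf C}
\newcommand{\sH}{\mathsf H}
\newcommand{\sG}{\mathsf G}
\newcommand{\sd}{\mathsf d}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
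\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\numberwithin{equation}{section}

\begin{document}

\title[The compact Fourier transform]{The compact nonabelian Fourier transform: connected center, classical groups, and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aubert, Ciubotaru and Romano conjectured that exchanging the two commuting elements that label a unipotent endoscopic character of a split $p$-adic group corresponds, on maximal compact subgroups, to Lusztig's nonabelian Fourier transform. We prove this identity on all parahoric subgroups of all split groups with connected center. This gives the conjecture for $\mathrm{GL}_n$, $G_2$, $F_4$ and $E_8$, among others. We also prove it for $\mathrm{PGL}_n$, $\mathrm{Sp}_{2n}$ and $\mathrm{SO}_{2n}$, for every $n$. Finally, we show that it is false for the simply connected group of type $E_6$.
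\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The unipotent characters of a finite reductive group carry an involution, Lusztig's nonabelian Fourier transform, which turns irreducible characters into almost characters. M\oe glin and Waldspurger \cite{MW,Wa2} lifted it to the $p$-adic group $\SO_{2n+1}$ in their work on the stability of unipotent $L$-packets. Aubert, Ciubotaru and Romano proposed a lift for every split group, first on elliptic characters \cite{ACR1} and then on compact characters \cite{ACR2}. They conjectured that restriction to maximal compact subgroups intertwines it with Lusztig's transform. In this paper we prove that compatibility for groups of every Cartan type, and we show that some condition on the isogeny type is necessary.

\subsection{}
Let $G$ be a split connected reductive group over a nonarchimedean local field $F$ with residue field $\mathbb F_q$. For a unipotent element $u\in G^\vee$, let $\Gamma_u$ be the reductive part of its centralizer. A \emph{triple} $(u,s,h)$ consists of $u$ and two commuting semisimple elements of $\Gamma_u$. It defines a virtual representation
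\[
\Pi(u,s,h)=\sum_{\rho\in\widehat A_{\Gamma_u}(s)}\rho(h)\,\pi(u,s,\rho)
\]
of the pure inner twists of $G$. If $K$ is a maximal compact or a parahoric subgroup, taking invariants under pro-unipotent radicals gives a map $\res_K$ to the space of unipotent characters of the pure inner twists of the reductive quotient $\overline K$. That space has a Fourier transform $\FT_K$, defined for disconnected $\overline K$ in \cite[\S6]{ACR1}. We study the identity
\begin{equation}\label{e:main}
\FT_K\bigl(\res_K\Pi(u,s,h)\bigr)=\res_K\Pi(u,h,s).
\end{equation}

\begin{conj}[{\cite[Conjecture 5.6]{ACR2}}]\label{c:main}
For every triple and every maximal compact subgroup $K$, the identity \eqref{e:main} holds up to a root of unity.
\end{conj}

In \cite{ACR2} this is proved for $\SL_n$, and for $\PGL_n$ with $n$ prime. It is also proved there for $\GL_n$ and $G_2$, subject to two hypotheses. For elliptic triples it was known for $\SO_{2n+1}$ \cite{Wa2} and for $\SL_n$, $\PGL_n$ and $\Sp_4$ \cite{ACR1}. Ciubotaru \cite{Ciu} treated elliptic triples and hyperspecial $K$ in the adjoint exceptional groups.

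\subsection{}
Our main results are the following.

\begin{thm}[Theorem \ref{t:center}]\label{t:A}
If $G$ has connected center, then \eqref{e:main} holds for all triples and all parahoric subgroups. If moreover the derived group of $G$ is simply connected, then Conjecture \ref{c:main} holds with trivial roots of unity. This applies to $\GL_n$, $\mathsf{GSp}_{2n}$, $\mathsf{GSpin}_{2n+1}$, $G_2$, $F_4$, $E_8$ and their Levi subgroups.
\end{thm}

\begin{thm}[Theorems \ref{t:classical} and \ref{t:PGL}]\label{t:B}
Conjecture \ref{c:main} holds with trivial roots of unity for $\Sp_{2n}$, $\SO_{2n}$ and $\PGL_n$, for every $n$.
\end{thm}

\begin{thm}[Theorem \ref{t:E6}]\label{t:C}
Conjecture \ref{c:main} is false for the simply connected group of type $E_6$. It fails for an elliptic triple, so \cite[Conjecture 9.7]{ACR1} and \cite[Conjecture 4.6]{ACR2} are false as well.
\end{thm}

We also make the reduction to elliptic triples in \cite[Theorem 5.16]{ACR2} unconditional. Its first hypothesis is proved in Theorem \ref{t:HC}, and the second is not needed (Theorem \ref{t:red}).

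\begin{rem}
The two sides of \eqref{e:main} involve labelings that are not canonical. One must match supercuspidal representations with cuspidal enhanced parameters, and one must label the extensions of characters to a disconnected $\overline K$. We fix these choices in \S\ref{s:llc}, \S\ref{s:restr} and \S\ref{s:PGL}. Theorem \ref{t:C} does not depend on them. We do not decide the conjecture for the remaining groups, for example spin groups.
\end{rem}

The plan of treating Jacquet modules and elliptic projections separately is Waldspurger's \cite{Wa2}. Here the Jacquet modules are handled by a fixed point formula that is symmetric in $s$ and $h$. For classical groups we express the elliptic projections through free fermions, using the vertex operators of the boson--fermion correspondence \cite{Fr}. For exceptional groups we use the familiar action of $\GL_2(\Z)$ on commuting pairs, together with formal degrees in the spirit of \cite{Re1}, to pass from the hyperspecial vertex to the others. Theorem \ref{t:A} relies on \cite{Wa2} in type $B$ and on the preprint \cite{Ciu} in the exceptional types. Theorems \ref{t:B} and \ref{t:C} use neither.

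\subsection{Structure of the paper}
Section \ref{s:prelim} recalls the properties of the Langlands correspondence that we use. Section \ref{s:finite} concerns finite groups, and Section \ref{s:par} concerns parabolic induction and restriction. Section \ref{s:classical} treats $\Sp_{2n}$ and $\SO_{2n}$, Section \ref{s:center} groups with connected center, and Section \ref{s:PGL} the group $\PGL_n$. The counterexample is in Section \ref{s:E6}.

\subsection{Notation and conventions}
We follow the notation of \cite{ACR2}. If $K$ is parahoric, then $\res_K$ is zero on the nontrivial pure inner twists of $G$. We write $d_u$ for the dimension of the Springer fiber of $u$, $W_m$ for the Weyl group of type $B_m$, and $\int\cdot\,d\chi$ for integration of constructible functions with respect to Euler characteristic. If $g$ lies in a parabolic subgroup $Q$, then $g_Q$ is its image in the Levi quotient of $Q$.

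\section{Preliminaries}\label{s:prelim}

\subsection{Triples}
Two pairs in $\Gamma_u$ are \emph{equivalent} if one can pass from one to the other by conjugating and by multiplying either entry by an element of a torus of $\Gamma_u$ that centralizes both. Every pair is equivalent to a pair of elements of finite order. We use two results of \cite{ACR2}.
\begin{enumerate}
\item[(A1)] $\res_K\Pi(u,s,h)$ depends only on the equivalence class of $(s,h)$ \cite[Proposition 5.1]{ACR2}.
\item[(A2)] Every triple is essentially elliptic in some Levi subgroup $M^\vee$, meaning that $Z_{\Gamma_u\cap M^\vee}(s,h)$ is finite modulo $Z_{M^\vee}$. If $s$ has finite order, then $\Pi(u,s,h)=i_M^G\Pi^M(u,s,h)$ \cite[Lemma 4.2]{ACR2}.
\end{enumerate}

\subsection{Generalized Springer representations}
Let $\mathcal G$ be a connected complex reductive group, $P_0=L_0U_0$ a parabolic subgroup, and $\mathcal L$ a cuspidal local system on a unipotent class $\mathcal O$ of $L_0$. Put
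\[
X^{\mathcal G}_{\mathcal L}(u)=H^*_c\bigl(\{gP_0\mid g^{-1}ug\in\mathcal OU_0\},\mathcal L\bigr).
\]
This space lies in even degrees and is a representation of $A_{\mathcal G}(u)\times N_{\mathcal G}(L_0)/L_0$. If the multiplicity space of $\rho\in\widehat A_{\mathcal G}(u)$ is nonzero, it contains the generalized Springer correspondent of $(u,\rho)$ once, and its other constituents belong to larger unipotent classes \cite{Lu2,Lu4}.

\begin{lem}\label{l:lef}
Let $Q=LU$ be a parabolic subgroup containing $P_0$, let $w\in N_L(L_0)/L_0$, and let $h\in Z_{\mathcal G}(u)$ have finite order. Then
\[
\tr\bigl(wh,X^{\mathcal G}_{\mathcal L}(u)\bigr)=\int_{Q'\in(\mathcal G/Q)^{u,h}}\tr\bigl(wh_{Q'},X^L_{\mathcal L}(u_{Q'})\bigr)\,d\chi .
\]
The same holds if $\mathcal G$ is a full orthogonal group and $P_0,Q$ are stabilizers of isotropic flags.
\end{lem}

\begin{proof}
Push $\mathcal L$ forward along $\mathcal G/P_0\to\mathcal G/Q$. This writes $X^{\mathcal G}_{\mathcal L}(u)$ as the hypercohomology of a complex on $(\mathcal G/Q)^u$ with stalks $X^L_{\mathcal L}(u_{Q'})$, compatibly with $w$ \cite[\S8]{Lu2}. Decompose the cohomology sheaves under $w$, and apply the Lefschetz formula for the finite order automorphism $h$.
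\end{proof}

\subsection{The unipotent local Langlands correspondence}\label{s:llc}
We use the correspondence of \cite{Lu3,So1}, through the following properties. The first two record its construction by reduction to graded Hecke algebras; see also \cite{AMS} and \cite[\S2.4]{ACR2}.
\begin{enumerate}
\item[(L1)] The Hecke algebra of a unipotent Bernstein block $\mathfrak s$ specializes at $q=1$ to $\C[\widetilde W_{\mathfrak s}]=\mathcal O(T_{\mathfrak s})\rtimes W_{\mathfrak s}$. A tempered representation $\pi$ specializes to a $\widetilde W_{\mathfrak s}$-module $\pi_1$. The multiplicities in $\res_K\pi$ are those in the restriction of $\pi_1$ to the finite subgroup $W_K$ attached to $K$. For the purpose of computing them, parabolic induction and Jacquet restriction are ordinary induction and restriction between $\widetilde W_{\mathfrak s_M}$ and $\widetilde W_{\mathfrak s}$.
\item[(L2)] Suppose $G$ has connected center, so that semisimple centralizers in $G^\vee$ are connected. A unitary point $\vartheta\in T_{\mathfrak s}$ gives an element $s_\vartheta$ of a Levi subgroup $L^\vee$ and a cuspidal local system $\mathcal L_\vartheta$ for $Z_{L^\vee}(s_\vartheta)$. Its stabilizer $W_\vartheta$ is the relative Weyl group of this datum in $\mathcal G=Z_{G^\vee}(s_\vartheta)$. The $\vartheta$-weight space of $\bigoplus_\rho\rho\otimes\pi(u,s,\rho)_1$ is zero unless $s$ is conjugate to $s_\vartheta$, and for $s=s_\vartheta$ it is $\sgn\otimes X^{\mathcal G}_{\mathcal L_\vartheta}(u)$.
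\item[(L3)] Let $\eta\colon G_1\to G$ be the map from a split group to its adjoint group. On the split forms, $\eta^*\Pi(u,s,h)=\Pi(\eta^\vee(u,s,h))$. This follows by summing the formula of \cite[Theorem 3]{So2} against $\rho(h)$.
\item[(L4)] The Plancherel density of a tempered unipotent representation is the absolute value at $0$ of its adjoint $\gamma$-factor, with the factor for the center of the inducing Levi removed, times a constant independent of $q$ \cite{FOS}. Here a parahoric subgroup $K$ has volume $|\overline K|\,q^{-(\dim\overline K+\dim G)/2}$.
\end{enumerate}
For exceptional groups we match the supercuspidal data as in \cite{Ciu}, except that we dualize all enhancements, because that paper uses $\overline{\rho(h)}$ where we use $\rho(h)$.

\section{The Fourier transform for finite groups}\label{s:finite}

\subsection{Harish-Chandra induction}\label{s:HC}
Let $H$ be a split connected reductive group over $\mathbb F_q$. Each family of unipotent characters is labeled by pairs $(x,\tau)$ with $x\in\Gamma$ and $\tau\in\widehat{Z_\Gamma(x)}$, where $\Gamma$ is a product of symmetric groups of degree at most $5$ \cite{Lu1}. For commuting $x,y\in\Gamma$, put
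\begin{equation}\label{e:v}
v(x,y)=\sum_\tau\overline{\tau(y)}\,\rho_{(x,\tau)} .
\end{equation}
The group $\GL_2(\Z)$ permutes commuting pairs, so it acts unitarily on $R_\un(H)$. Its center acts trivially, and it is generated by
\[
\sF v(x,y)=v(y,x),\qquad \sT v(x,y)=v(x,xy),\qquad \sC v(x,y)=v(x,y^{-1}).
\]
Let $\Delta$ be $-1$ on the Harish-Chandra series of the two cuspidal characters $E_7[\pm i]$, and $1$ on all other series. As in \cite{Ciu}, we set $\FT=\Delta\sF\Delta$. We use the following facts from \cite[4.23, 11.2]{Lu1} and the tables in \cite[Chapter 13]{Car}.
\begin{enumerate}
\item[(F1)] $\FT$ sends the principal series character $\rho_\chi$ to $R_\chi=|W|^{-1}\sum_w\chi(w)R_w$.
\item[(F2)] $\sT$ is diagonal on the irreducible characters. Outside the series $E_7[\pm i]$, its eigenvalue depends only on the cuspidal support.
\item[(F3)] $\sT$ and $\sC$ fix every principal series character.
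\end{enumerate}

The next result is \cite[Hypothesis 5.10]{ACR2}.

\begin{thm}\label{t:HC}
$\FT$ commutes with Harish-Chandra induction and restriction.
\end{thm}

\begin{proof}
Since $\FT$ is self-adjoint, it suffices to treat induction $i=i_L^H$, and we may assume $H$ is simple. The classical case is \cite[\S6.4]{MW}, so let $H$ be exceptional and $L$ proper. As $\Delta$ commutes with $i$, we may replace $\FT$ by $\sF$.

A family of $L$ has $\Gamma=1$, $S_2$ or $S_3$, and all of its characters $\rho_{(1,\tau)}$ are in the principal series. Every commuting pair in $\Gamma$ has the form $(1,y)$, $(y,1)$ or $(y,y^{\pm1})$. So the family is spanned by the vectors $v$, $\sF v$ and $gv$, where $v=v(1,y)$ and $g=\sT^{\pm1}\sF$.

We have $i\rho_\chi=\rho_{\Ind\chi}$ and $iR_\chi=R_{\Ind\chi}$, so (F1) gives $i\sF v=\sF iv$. Since $\sF^2=1$, the maps $i\sF$ and $\sF i$ also agree on $\sF v$.

Next, $g^{-1}\sF g$ sends $v(x,y)$ to $v(x^{\mp1},xy^{\pm1})$, so it lies in the group generated by $\sT$, $\sC$ and the center. By (F3), $\sF$ fixes both $gv$ and $g\,iv$. By (F2) we have $i\,gv=g\,iv$, and we are done, unless the family contains $E_7[\pm i]$.

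In that case the remaining vector is $v(y,y)=\pm(E_7[i]-E_7[-i])$, where $y\ne1$. Its induction to $E_8$ is a signed sum of the vectors $v(y,y)$ of the two exceptional families, and $\sF$ fixes these.
\end{proof}

\subsection{Symbols and fermions}\label{s:symbols}
Put $\mathcal B=\C[x_1,x_2,\dots][y^{\pm1}]$ and $\mathcal S=\mathcal B[t_1,t_2,\dots]$. We regard the $x_r$ and the $t_r$ as power sums, and $s_\alpha$ denotes a Schur function. Define operators $\psi^\pm_j$ on $\mathcal B$, for odd $j\in\Z$, by
\[
\psi^\pm(z)=\sum_j\psi^\pm_jz^{(j-1)/2},\qquad
\psi^\pm(z)\bigl(f(x)y^k\bigr)=z^{\pm k}e^{\pm\sum_rx_rz^r/r}f(x\mp z^{-1})\,y^{k\pm1},
\]
where $x\mp z^{-1}$ is the substitution $x_r\mapsto x_r\mp z^{-r}$. The boson--fermion correspondence \cite[\S14.10]{Kac} says the following.
\begin{itemize}
\item These operators anticommute, except that $\{\psi^+_j,\psi^-_{-j}\}=1$.
\item $\psi^\pm_j1=0$ for $j<0$.
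\item The nonzero monomials in the $\psi^\pm_j$ with $j>0$, applied to $1$, give the basis $\{s_\alpha[x]y^k\}$ up to sign. In particular, for $j_1>\dots>j_k>0$ we have $\psi^+_{j_1}\cdots\psi^+_{j_k}1=s_\alpha[x]y^k$, where $\alpha$ has $\beta$-set $\{(j_i-1)/2\}$.
\end{itemize}

For a class function $\chi$ on $W_m$, put $\ch\chi=\sum_{\mu,\nu}\chi(w_{\mu,\nu})\,t_\mu x_\nu/z_\mu z_\nu$, where $w_{\mu,\nu}$ has positive cycles $\mu$ and negative cycles $\nu$. Then $\ch\chi_{\alpha,\beta}=s_\alpha[t+x]s_\beta[t-x]$. We identify the ordered symbol whose rows $S_1,S_2$ are $\beta$-sets for $\alpha,\beta$ with
\[
[S_1,S_2]=s_\alpha[t+x]\,s_\beta[t-x]\,y^\delta,\qquad \delta=|S_1|-|S_2| .
\]
These elements form a basis of $\mathcal S$. Symbols of defect $\delta\equiv1$, $0$, $2\pmod4$ label the unipotent characters of the finite groups $\Sp$, $\Or^+$, $\Or^-$, respectively.

Let $Z$ be the set of entries that lie in exactly one row. Let $Z_0\subset Z$ consist of the second, fourth, \dots\ largest of them. Within its family a symbol is determined by the subset $M=(S_2\cap Z)\mathbin\triangle Z_0$ of $Z$, and $|M|\equiv\lfloor\delta/2\rfloor\pmod 2$. Define an operator on $\mathcal S$ by
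\[
\sH(M)=2^{-|Z|/2}\sum_{M_1\subset Z}(-1)^{|M\cap M_1|}M_1 .
\]
Lusztig's Fourier matrices for $\Sp$ and $\SO^+$ are the unitary matrices of the same pairing $(-1)^{|M\cap M_1|}$, on even subsets and on even subsets modulo complements, respectively \cite[4.5, 4.6]{Lu1}.

Let $\omega$ exchange the rows; it is the substitution $(x,y)\mapsto(-x,y^{-1})$. Let $\sd$ be the twist by $\sgn$, that is, $(\alpha,\beta,\delta)\mapsto(\beta^t,\alpha^t,\delta)$. The map $\sd$ reverses the order of $Z$ and keeps each element of $Z$ in its row. Hence
\begin{equation}\label{e:dual}
\sH\text{ commutes with }\sd\text{ in odd defect, and with }\sd\omega\text{ in even defect.}
\end{equation}

\begin{lem}\label{l:had}
Put $E^\pm(f(t,x)y^\delta)=\Res_z\,z^{\pm\delta}e^{\pm2\sum_rx_rz^r/r}f(t,x\mp z^{-1})\,y^{\delta\pm2}$ and $J=E^--E^+$. Then
\[
\sH=\exp(\tfrac\pi4J)\circ(-1)^{\lfloor\delta/2\rfloor}.
\]
In particular, $\sH$ is the $\C[t]$-linear extension of an operator on $\mathcal B$.
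\end{lem}

\begin{proof}
The map $\mathcal B\otimes\mathcal B\to\mathcal S$, $fy^k\otimes gy^l\mapsto f(t+x)g(t-x)y^{k-l}$, intertwines $\Res_z\psi^\pm(z)\otimes\psi^\mp(z)=\sum_j\psi_j^\pm\otimes\psi_{-j}^\mp$ with $E^\pm$. So $E^+$ is the sum over all ways of moving one element of $Z$ from $S_2$ to $S_1$, with sign $(-1)^{p-1}$ for the $p$th largest element of $Z$. The operator $E^-$ makes the opposite moves, with the same signs.

Write the span of the family as $(\C^2)^{\otimes Z}$, with basis vector $e_1$ at the places in $M$ and $e_0$ elsewhere. The definition of $Z_0$ absorbs the alternating signs, and $J$ acts on every factor by $e_0\mapsto e_1$, $e_1\mapsto-e_0$. Since $(-1)^{\lfloor\delta/2\rfloor}=(-1)^{|M|}$, the right side of the formula acts on every factor by $\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. This is $\sH$.
\end{proof}

\section{Parabolic induction and restriction}\label{s:par}

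\begin{thm}\label{t:red}
Let $G$ be any split group. Suppose that, for every Levi subgroup $M$ including $G$, the identity \eqref{e:main} holds for the essentially elliptic triples and the maximal parahoric subgroups of $M$. Then it holds for all triples and all parahoric subgroups of $G$.
\end{thm}

\begin{proof}
By Theorem \ref{t:HC}, the hypothesis extends to all parahoric subgroups of $M$. By (A1) and (A2) we may assume $\Pi(u,s,h)=i_P^G\Pi^M(u,s,h)$ and $\Pi(u,h,s)=i_P^G\Pi^M(u,h,s)$, with the triple essentially elliptic in $M^\vee$. The Mackey formula \cite[Proposition 2.9]{ACR2} can be written as
\[
\res_K\circ\,i_P^G=\sum_{g\in K\backslash G/P}i^{\overline K}_{\overline{K\cap gPg^{-1}}}\circ\mathrm{Ad}(g)\circ\res^M_{g^{-1}Kg\cap M}.
\]
In this form only representations of $M$ itself occur. Each $g^{-1}Kg\cap M$ is a parahoric subgroup of $M$, and $\mathrm{Ad}(g)$ is an isomorphism of split reductive groups over $\mathbb F_q$. The transform $\FT$ commutes with such isomorphisms, and with induction by Theorem \ref{t:HC}.
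\end{proof}

\begin{prop}\label{p:jac}
Suppose $G$ has connected center and $s,h$ have finite order. Let $P=MN$ be a standard parabolic subgroup and $K$ a parahoric subgroup of $M$. Then
\[
\res_K\,r_G^M\,\Pi(u,s,h)=\int_{Q\in(G^\vee/P^\vee)^{u,s,h}}\res_K\Pi^M(u_Q,s_Q,h_Q)\,d\chi .
\]
\end{prop}

\begin{proof}
The triples $(u_Q,s_Q,h_Q)$ fall into finitely many $M^\vee$-classes, so the integral is a finite sum. By (L1), it suffices to fix a block $\mathfrak s_M$ and a point $\vartheta\in T_{\mathfrak s_M}$, and to compare $\vartheta$-weight spaces as virtual representations of the stabilizer of $\vartheta$ in $W_{\mathfrak s_M}$. Both vanish unless $s$ is conjugate to $s_\vartheta$, so assume $s=s_\vartheta\in M^\vee$ and put $\mathcal G=Z_{G^\vee}(s)$.

By (L2), a point $Q=gP^\vee$ contributes only if $s_Q$ is $M^\vee$-conjugate to $s$. The semisimple element $g^{-1}sg$ is $P^\vee$-conjugate to its image in $M^\vee$. So this happens exactly when $g\in\mathcal GP^\vee$, that is, when $Q\in\mathcal G/(\mathcal G\cap P^\vee)$. By (L2) again, the required equality is Lemma \ref{l:lef}.
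\end{proof}

\section{Symplectic and even orthogonal groups}\label{s:classical}

\subsection{Green functions of orthogonal groups}
Let $u\in\Or_N(\C)$ have Jordan type $\lambda=(\lambda_1\ge\dots\ge\lambda_\ell)$. A character $\epsilon$ of its component group assigns a sign $\epsilon(c)$ to each odd part size $c$. Define sequences $\tilde\lambda$ and $\eta$ as follows.
\begin{itemize}
\item For an odd part, put $\tilde\lambda_i=\lambda_i$ and $\eta_i=(-1)^{i-1}\epsilon(\lambda_i)$.
\item Group the even parts into consecutive pairs $(c,c)$, and replace each pair by $(c-1,c+1)$ with signs $(+,-)$.
\end{itemize}
Then put
\begin{equation}\label{e:rule}
k=\sum_i\eta_i,\qquad n_i=\frac{\tilde\lambda_i-1}2-\eta_i\sum_{j>i}\eta_j,\qquad \alpha=(n_i)_{\eta_i=+},\qquad\beta=(n_i)_{\eta_i=-}.
\end{equation}

The generalized Springer series of $\Or_N$ are indexed by the $k\in\Z$ with $N=k^2+2m$, $m\ge0$. The cuspidal pair has $\lambda=(2|k|-1,\dots,3,1)$ and all $\eta_i=\operatorname{sign}k$. The relative Weyl group is $W_m$, also when $k=0$. For $k<0$ we twist its action by the character that exchanges $\alpha$ and $\beta$. With these conventions, $(\lambda,\epsilon)$ corresponds to $\chi_{\alpha,\beta}$ in the series $k$.

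Indeed, up to replacing $\epsilon$ by $\epsilon\det$, this is the correspondence for $\SO_N$ \cite[\S13]{Lu2}: the entries of Lusztig's symbol are $(\tilde\lambda_i-1)/2+\ell-i$, and $\eta$ distributes them between the rows. (See also \cite[\S2]{La}, and \cite[Appendix A]{MQYZ} for $k=0$.) The remaining ambiguity is removed by induction on $m$, the case $m=0$ being the definition.

If $\lambda$ has at most one odd part size, it suffices to treat $\epsilon=1$. Then either $k=1$, or $k=0$ and the correspondent occurs in polynomials of degree $d_u$, which forces $|\beta|\le|\alpha|$. This agrees with \eqref{e:rule}. Otherwise, let $(\mu,\epsilon')$ label a constituent of the restriction to $W_{m-1}$. The partition $\mu$ arises from $\lambda$ by a move $c\mapsto c-2$ or $(c,c)\mapsto(c-1,c-1)$. Choose an odd part $c'\ne c$. The element $-1$ on a Jordan block of size $c'$ fixes the isotropic line defining the move, so the restriction theorem \cite[\S8]{Lu2}, whose proof is equivariant for the full centralizer, gives $\epsilon'(c')=\epsilon(c')$. Removing a box in \eqref{e:rule} also preserves this sign, because the other entries of the symbol stay in their rows. This completes the induction.

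Let $\sG(\lambda,\epsilon)\in\mathcal S$ be $y^k$ times $\ch$ of the multiplicity space of $\epsilon$ in $X^{\Or_N}_{\mathcal L}(u)$. We have $\omega\sG(\lambda,\epsilon)=\sG(\lambda,\epsilon\det)$. A bar will denote evaluation at $t=0$, which is restriction to the elliptic classes.

\begin{lem}\label{l:ferm}
If all parts of $\lambda$ are odd, then $\overline\sG(\lambda,\epsilon)=\psi^{\eta_1}_{\lambda_1}\cdots\psi^{\eta_\ell}_{\lambda_\ell}1$. Otherwise $\overline\sG(\lambda,\epsilon)=0$.
\end{lem}

\begin{proof}
Write $\Psi(\lambda,\epsilon)$ for the asserted value, and $\mathcal B_\lambda$ for the span of these values as $\epsilon$ varies. This span contains every monomial with indices $\lambda$. So $\mathcal B=\bigoplus_\lambda\mathcal B_\lambda$, and the sum is orthogonal for the form in which the $s_\alpha[x]y^k$ are orthonormal.

We argue with raising operators, as for Hall--Littlewood functions (cf.\ \cite{Sh}). From the definition,
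\[
\psi^{\eta_1}(z_1)\cdots\psi^{\eta_\ell}(z_\ell)1=y^k\prod_{i<j}\bigl(z_i(1-z_j/z_i)\bigr)^{\eta_i\eta_j}\prod_ie^{\eta_i\sum_rx_rz_i^r/r}.
\]
Cancel the factors $(1-z_j/z_i)^{-1}$ and apply the Jacobi--Trudi formula. This gives
\begin{equation}\label{e:raise}
s_\alpha[x]s_\beta[-x]y^k=\prod_{i<j,\ \eta_i\ne\eta_j}(1-R_{ij})\ \psi^{\eta_1}_{\tilde\lambda_1}\cdots\psi^{\eta_\ell}_{\tilde\lambda_\ell}1,
\end{equation}
where $R_{ij}$ adds $2$ to the $i$th index and subtracts $2$ from the $j$th.

In each term of \eqref{e:raise}, the partial sums of the indices are at least those of $\tilde\lambda$. A negative index $-c$, moved to the right, either kills $1$ or cancels a later index $c$. Replacing both indices by $0$ does not decrease any partial sum, and neither does sorting. So each term lies in a sum of spaces $\mathcal B_\mu$ in which the partial sums of $\mu$ are at least those of $\tilde\lambda$.

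The partial sums of $\tilde\lambda$ and $\lambda$ differ only in the middle of an even pair, where those of $\lambda$ are linear. The partial sums of $\mu$ are concave, so $\mu\ge\lambda$. Equality is possible only if all parts of $\lambda$ are odd and no $R_{ij}$ was applied. Together with the triangularity of Springer representations, this shows that
\begin{equation}\label{e:tri}
\overline\sG(\lambda,\epsilon)\in\Psi(\lambda,\epsilon)+\textstyle\bigoplus_{\mu>\lambda}\mathcal B_\mu .
\end{equation}

Under $\ch$, our form is the elliptic pairing $|W_m|^{-1}\sum_w\chi(w)\overline{\chi'(w)}\det(1-w)$. Green functions with different $\lambda$ are orthogonal for it. For connected groups this is \cite{Wa1}. The following standard argument also covers $k=0$. Up to $\sgn$, the Green functions are the $W_m$-characters of modules for the graded Hecke algebra of type $B_m$ with parameter $k$, and different $\lambda$ give different central characters \cite{Lu4}. So all Ext groups between them vanish, and by the Koszul resolution the Euler--Poincar\'e pairing is the elliptic pairing.

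By descending induction, each $\mathcal B_\mu$ with $\mu>\lambda$ is spanned by the $\overline\sG(\mu,\cdot)$. It is therefore orthogonal to $\overline\sG(\lambda,\epsilon)$, and the higher terms in \eqref{e:tri} vanish.
\end{proof}

Let $h$ commute with $u$ and satisfy $h^2=1$. Let $A$ and $B$ be the Jordan types of $u$ on the eigenspaces of $h$ for $1$ and $-1$, and put $\sG(A,B)=\sum_\epsilon\epsilon(h)\sG(\lambda,\epsilon)$. Set
\[
a_j=\psi^+_j+\psi_j^-,\qquad b_j=\psi^+_j-\psi^-_j .
\]
These operators anticommute, except that $\{a_j,a_{-j}\}=2$ and $\{b_j,b_{-j}\}=-2$. Let $a_A$ be the product of the $a_j$, $j\in A$, in decreasing order, and $b_B$ the product of the $b_j$, $j\in B$, in increasing order.

\begin{lem}\label{l:green}
\begin{enumerate}
\item If $A$ and $B$ each have distinct odd parts, then $\overline\sG(A,B)=b_Ba_A1$. Otherwise $\overline\sG(A,B)=0$.
\item There are integers $c_r(\mu,\mu')$, defined for $|\mu'|=|\mu|-2r$, such that
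\[
r\,\partial_{t_r}\sG(A,B)=\sum_{A'}c_r(A,A')\sG(A',B)+\sum_{B'}c_r(B,B')\sG(A,B').
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Sum Lemma \ref{l:ferm} against $\epsilon(h)=\prod_{c\in B}\epsilon(c)$. The part in position $i$ contributes $a_{\lambda_i}$ if it lies in $A$, and $(-1)^{i-1}b_{\lambda_i}$ if it lies in $B$. For a repeated part this follows from $b_ja_j=2\psi^+_j\psi^-_j$ and $a_j^2=b_j^2=0$. After the $b$'s are moved to the left, the $p$th of them carries the sign $(-1)^{p-1}$. Reversing their order removes these signs.

(2) The left side is obtained by evaluating at elements $(c,w)\in S_r\times W_{m-r}$ with $c$ an $r$-cycle. Apply Lemma \ref{l:lef} to the variety of isotropic $r$-dimensional subspaces $E$ stable under $u$ and $h$. If $u|_E$ has type $\nu$, its Springer representation is $\Ind_{S_\nu}^{S_r}1$, and $h$ acts trivially on it. The trace of $c$ is therefore $1$ if $u|_E$ is regular, and $0$ otherwise. If $u|_E$ is regular, then $E$ lies in one eigenspace of $h$. So we may take $c_r(\mu,\mu')$ to be the Euler characteristic of the set of isotropic $E$, stable under a unipotent element of type $\mu$, such that this element is regular on $E$ and has type $\mu'$ on $E^\perp/E$.
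\end{proof}

\subsection{The flip}
Write the variables of $\mathcal S\otimes\mathcal S$ with one and two primes. Define an endomorphism $\Phi$ of $\mathcal S\otimes\mathcal S$ by
\[
\Phi(fy^k\otimes gy^l)=f(t'+t'',x'+x'')\,g(t'+t'',x'-x'')\,y'^{\,k+l}y''^{\,k-l},
\]
and put $P(A,B,C,D)=\Phi\bigl(\sG(A,B)\otimes\sG(C,D)\bigr)$.

\begin{prop}\label{p:flip}
If $|B|\equiv|C|\equiv|D|\pmod2$, then $(\sH\otimes\sH)P(A,B,C,D)=P(A,C,B,D)$.
\end{prop}

\begin{proof}
We use induction on $|A|+|B|+|C|+|D|$. By Lemma \ref{l:had}, both sides depend on $t',t''$ only through $t=t'+t''$, and $\sH\otimes\sH$ commutes with every $\partial_{t_r}$. By Lemma \ref{l:green}(2) and the Leibniz rule, $r\partial_{t_r}$ acts on $P$ by applying the same matrix $c_r$ to each of the four partitions in turn. This preserves the parity condition. By induction, the two sides have the same derivatives, and it remains to compare them at $t=0$.

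By Lemma \ref{l:green}(1), we may assume that $A,B,C,D$ are sets of odd integers. Then $\#B\equiv\#C\equiv\#D\pmod 2$. Put $|B,C\rangle=b_Ba_A1\otimes b_Da_C1$. The exponent $l$ of $y$ in the second factor is even. So the two defects in $\Phi|B,C\rangle$ are congruent modulo $4$, and the two signs from Lemma \ref{l:had} cancel.

By the definitions, $\Phi$ intertwines $\Res_z\psi^\pm(z)\otimes\psi^\pm(z)$ with $E^\pm\otimes1$, and $\Res_z\psi^\pm(z)\otimes\psi^\mp(z)$ with $1\otimes E^\pm$. Hence $J\otimes1+1\otimes J$ corresponds to
\[
-\sum_jb_j\otimes a_{-j}=\sum_{j>0}J_j,\qquad J_j=-(b_j\otimes a_{-j}+b_{-j}\otimes a_j).
\]
The $J_j$ commute, and $J_j$ kills $|B,C\rangle$ unless $j\in B\mathbin\triangle C$. With $p=\#D+\#\{c\in B\mid c<j\}+\#\{c\in C\mid c>j\}$, we have
\[
J_j|B,C\rangle=\begin{cases}-2(-1)^p\,|B\cup j,\,C\setminus j\rangle&\text{if }j\in C\setminus B,\\ \phantom{-}2(-1)^p\,|B\setminus j,\,C\cup j\rangle&\text{if }j\in B\setminus C.\end{cases}
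\]
On these vectors $J_j^2=-4$, so $\exp(\frac\pi4J_j)=J_j/2$.

Apply these operators in decreasing order of $j$. At step $j$ the entries above $j$ have already been exchanged, so $p=\#D+\#(B\setminus j)$ in terms of the original $B$. Since $\#B+\#D$ is even, every step contributes the sign $-1$. The number of steps is $\#(B\mathbin\triangle C)$, which is even. The result is $|C,B\rangle$.
\end{proof}

\subsection{Restriction to maximal compact subgroups}\label{s:restr}
We now spell out (L1) for a $p$-adic symplectic or full even orthogonal group. The unipotent blocks are indexed by pairs of cuspidal symbols, of defects $\delta'\equiv\delta''\pmod4$. The common residue is $1$ for $\Sp_{2n}$, $0$ for the split orthogonal group, and $2$ for its pure inner twist. The Hecke algebra is that of $W_m\ltimes\Z^m$ with parameters $q^{\delta'},q,\dots,q,q^{\delta''}$ (cf.\ \cite{Lu3,So1}).

The signs of the defects are understood as follows. Changing $\delta$ to $-\delta$ amounts to rescaling an end generator by a negative number. For an orthogonal group, we take the end generators to be positive multiples of the operators attached to the reflections that exchange two isotropic vectors. This determines which of the two extensions of a cuspidal character has positive defect.

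At the point $(1^{m^+},(-1)^{m^-})$, the graded algebra is a product of two algebras of type $B$, with parameters $k^\pm=(\delta'\pm\delta'')/2$. These are the geometric algebras of the series $k^+$ and $k^-$. We normalize the correspondence by matching $(\delta',\delta'')$ with $(k^+,k^-)$, including signs.

Let $s^2=1$, and let $u$ have types $\lambda^\pm$ on the eigenspaces of $s$. The module $\pi(u,s,\epsilon^+\boxtimes\epsilon^-)_1$ is induced from $(W_{m^+}\times W_{m^-})\ltimes\Z^m$. The lattice acts by $s$, and the finite group acts by $\sgn$ times the product of the two Springer representations. Restrict it to the stabilizer $W_{m'}\times W_{m''}$ of the vertex $(0^{m'},(\frac12)^{m''})$. A sign change in $W_{m''}$ involves a unit translation, so it acquires a factor $-1$ on the coordinates where $s=-1$. Mackey's formula therefore gives
\begin{equation}\label{e:res}
\sum_K\res_K\pi(u,s,\epsilon^+\boxtimes\epsilon^-)=(\sd\otimes\sd)\,\Phi\bigl(\sG(\lambda^+,\epsilon^+)\otimes\sG(\lambda^-,\epsilon^-)\bigr).
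\end{equation}
The different $K$ are distinguished by the ranks of the two symbols. The analogous formula for $\SO_{2n+1}$ is the starting point of \cite{Wa2}.

For $\Sp_{2n}$, an enhancement has two extensions $\epsilon^+\boxtimes\epsilon^-$ to the centralizer in $\Or_{2n+1}(\C)$, and \eqref{e:res} refers to the one with $k^++k^-\equiv1\pmod4$. For $\SO_{2n}$, the correspondence is obtained by restricting on both sides from the full orthogonal group.

For $\SO_{2n}$ we must also label the families of $\overline K=S(\Or_{2a}\times\Or_{2b})$. Consider pairs of symbols with fixed entries, and let $Z=Z'\sqcup Z''$ be the union of their sets of unrepeated entries. If $Z\neq\emptyset$, their restrictions to $\overline K$ and its pure inner twist are irreducible, and they are indexed by the even subsets $M'\sqcup M''$ of $Z$ modulo complements. These subsets form a symplectic $\mathbb F_2$-space under $|M\cap M_1|$. We identify it with the set of pairs $(x,\tau)$ for the elementary abelian group attached to the family in \cite[\S6]{ACR1}, so that $\FT_K$ is the unitary matrix of this pairing. This extends Lusztig's labeling for $\overline K^\circ$: the twist by the character of $\overline K/\overline K^\circ$ is translation by $Z'$, and the pure inner twist is read off by pairing with $Z'$. If $Z=\emptyset$, the restriction splits into two one-element families, and $\FT_K$ fixes them.

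In both cases, comparing coefficients shows that
\begin{equation}\label{e:SO}
\text{restriction to }\overline K\text{ intertwines }\sH\otimes\sH\text{ with }\FT_K .
\end{equation}
Here a pair of symbols with $\delta'\not\equiv\delta''\pmod 4$ restricts to zero. The same holds for $\overline K^\circ$, where every symbol with $\delta\equiv2\pmod 4$ restricts to zero.

\begin{thm}\label{t:classical}
For $G=\Sp_{2n}$ and $G=\SO_{2n}$, the identity \eqref{e:main} holds for all triples and for all maximal compact and all parahoric subgroups.
\end{thm}

\begin{proof}
In the standard representation of $G^\vee$, the joint eigenspaces of $(s,h)$ with eigenvalues outside $\{\pm1\}^2$ come in dual pairs. Scaling them defines a torus that centralizes $u$, $s$ and $h$. By (A1) we may therefore assume $s^2=h^2=1$.

Let $A,B,C,D$ be the types of $u$ on the eigenspaces where $(s,h)=(1,1)$, $(1,-1)$, $(-1,1)$, $(-1,-1)$. Since $\det s=\det h=1$, we have $|B|\equiv|C|\equiv|D|\pmod 2$. Exchanging $s$ and $h$ exchanges $B$ and $C$. Put $R(s,h)=(\sd\otimes\sd)P(A,B,C,D)$. Since $\det h=1$, this element is fixed by $\omega\otimes\omega$. So Proposition \ref{p:flip} and \eqref{e:dual} give
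\begin{equation}\label{e:R}
(\sH\otimes\sH)R(s,h)=R(h,s).
\end{equation}

Let $G=\Sp_{2n}$. By \eqref{e:res}, $R(s,h)=v+(\omega\otimes\omega)v$ with $v=\sum_K\res_K\Pi(u,s,h)$. If $p$ is the projection to defects $\delta\equiv1\pmod4$, then $p\sH p=p\sH\omega p=2^{-1/2}\FT$. Applying $p\otimes p$ to \eqref{e:R} gives \eqref{e:main}.

Let $G=\SO_{2n}$, with outer automorphism $\iota$. The restriction of $R(s,h)$ to $\overline K$ is $(1+\iota)\res_K\Pi(u,s,h)$. So \eqref{e:SO} and \eqref{e:R} give the $\iota$-invariant part of \eqref{e:main}. If $u$ has an odd Jordan block, then the triple is centralized by an element of determinant $-1$, and there is no anti-invariant part. Otherwise $\Gamma_u$ is a product of symplectic groups, and every pair is equivalent to $(1,1)$. The anti-invariant part then lies in the families with $Z=\emptyset$, where $\FT_K=1$.

Parahoric subgroups follow by restricting to $\overline K^\circ$ and applying Theorem \ref{t:HC}.
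\end{proof}

\section{Groups with connected center}\label{s:center}

\begin{thm}\label{t:center}
If $G$ has connected center, then \eqref{e:main} holds for all triples and all parahoric subgroups.
\end{thm}

This implies Theorem \ref{t:A}, because maximal compact subgroups are parahoric when the derived group is simply connected. The proof occupies this section.

\subsection{Reduction to cuspidal functions}
Levi subgroups of $G$ have connected center, and we use induction on the semisimple rank. For a simple factor of classical type, $E_6$ or $E_7$, the statement does not depend on how the supercuspidal data are matched. Indeed, the choices differ by weakly unramified twists, which are trivial on parahoric subgroups, and by the exchanges $E_6[\theta]\leftrightarrow E_6[\theta^2]$ and $E_7[i]\leftrightarrow E_7[-i]$, which commute with $\FT$ in these types. So the induction hypothesis applies to every proper Levi subgroup with the matching that it inherits.

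Every pair in $G^\vee$ is equivalent to a pair in the derived group. By (L3), we may assume that $G$ is simple and adjoint. By Theorem \ref{t:red}, only elliptic triples and maximal parahoric subgroups remain.

In type $A$ every pair is equivalent to a central one and $\FT=1$, so the statement is clear. In type $B$ it is Waldspurger's theorem \cite{Wa2}, in the form recalled in \cite[\S1]{Ciu}. In types $C$ and $D$ it follows from Theorem \ref{t:classical} and (L3). The sign choices made in \S\ref{s:restr} only permute the constituents of a pullback from the adjoint group, so they play no role here.

From now on $G$ is exceptional. We use two results of \cite{Ciu}.
\begin{enumerate}
\item[(C1)] The identity \eqref{e:main} holds for elliptic triples when $K$ is hyperspecial.
\item[(C2)] The elements $u$ that occur in elliptic triples satisfy $d_u\le4$ in $F_4$. In $E_7$, those with $d_u>10$ are $A_4+A_1$, where $\Gamma_u^\circ$ is a torus of index $2$, and $A_3+A_2+A_1$, where $\Gamma_u=Z_{G^\vee}\Gamma_u^\circ$. In $E_8$, those with $d_u>16$ are $A_4+A_2$, $A_4+2A_1$ and $D_4(a_1)+A_2$, with $1$, $3$ and $1$ classes of elliptic pairs.
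\end{enumerate}

Call a class function on $\overline K$ \emph{cuspidal} if its proper Harish-Chandra restrictions vanish. Within a Harish-Chandra series, these are the class functions on $W_K$ supported on elliptic elements. Let $\mathcal E$ be the sum of the spaces of cuspidal unipotent class functions over the vertices $K$ of an alcove. Let $\mathcal Z_d\subset\mathcal E$ consist of the elements that vanish at hyperspecial vertices and are orthogonal to every irreducible character with $a$-invariant greater than $d$.

\begin{lem}\label{l:diff}
For an elliptic triple, put $f_K=\FT\res_K\Pi(u,s,h)-\res_K\Pi(u,h,s)$. Then $(f_K)_K\in\mathcal Z_{d_u}$.
\end{lem}

\begin{proof}
If $K'$ is a parahoric subgroup that is not maximal, then $\res_{K'}=\res_{K'\cap M}\circ\,r_G^M$ for a proper Levi subgroup $M$ \cite[Proposition 6.7]{MP}. In Proposition \ref{p:jac}, the domain of integration is the same for $(s,h)$ and $(h,s)$. So the induction hypothesis gives $f_{K'}=0$. By Theorem \ref{t:HC}, each $f_K$ is cuspidal. It vanishes for hyperspecial $K$ by (C1).

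Let $\nu$ and $\nu_K$ be the numbers of positive roots of $G$ and $\overline K$. The adjoint representation of a parameter with unipotent part $u$ has conductor $2\nu-2d_u$. As $q\to\infty$, the ratio of $L$-factors in the $\gamma$-factor has a nonzero limit at a general point of a tempered family. By (L4),
\begin{equation}\label{e:planch}
\text{the Plancherel measure of a tempered family with unipotent part }u\text{ has order }q^{\nu-d_u}.
\end{equation}
Suppose an irreducible character $\xi$ occurs in $\res_K\pi(u,s,\rho)$. It then occurs throughout the induced family, for every $q$. The Plancherel formula bounds the measure of the family by $\dim\xi/\mathrm{vol}(K)$. The volume has order $q^{\nu_K-\nu}$, and $\dim\xi$ has order $q^{\nu_K-a(\xi^*)}$, where $\xi^*$ is the Alvis--Curtis dual. Hence $a(\xi^*)\le d_u$.

This condition is constant on families, so it holds for all constituents of $f_K$. A cuspidal function is its own dual up to sign, so the constituents of $f_K$ also satisfy $a(\xi)\le d_u$.
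\end{proof}

\subsection{A unitary operator}
Let $e(\pi)\in\mathcal E$ be the cuspidal projection of $(\res_K\pi)_K$. Let $E$ be the span of the $e(\pi)$ for tempered $\pi$, and let $\Omega$ be the stabilizer of the alcove. Then $E=\mathcal E^\Omega$. Indeed, the $\pi_1$ span the characters of the irreducible unitary $\widetilde W_{\mathfrak s}$-modules, and these separate conjugacy classes. An elliptic element of $W_K$ fixes only one point, so the only conjugacies among such elements come from $W_K$ and $\Omega$. Thus the action of $\GL_2(\Z)$ from \S\ref{s:HC}, conjugated by $\Delta$, preserves $E$.

There is a second action. We have $\langle e(\pi),e(\pi')\rangle=\sum_\chi\mathrm{EP}(\pi,\pi'\otimes\chi)$, summed over the weakly unramified characters (cf.\ \cite{Re2}). By \cite[Theorem 11.1]{ACR1}, the $\Pi(u,s,h)$ for nonconjugate elliptic triples are orthogonal for $\mathrm{EP}$. Their squared norms are $|Z_A(h)|\det(1-h)$, where $A=A_{\Gamma_u}(s)$ and the determinant is taken on the Lie algebra of the torus $Z_{\Gamma_u}(s)^\circ$. This number is $|Z_{\Gamma_u}(s,h)|$. So the Gram matrix of the spanning vectors $e(\Pi(u,s,h))$ is invariant under $\GL_2(\Z)$ acting on the pair $(s,h)$. We obtain a unitary action on $E$, with generators $\sF^\vee,\sT^\vee,\sC^\vee$. The operator $\sT^\vee$ multiplies $e(\pi(u,s,\rho))$ by $\rho(s)/\rho(1)$, and $\sC^\vee$ replaces $\rho$ by $\bar\rho$.

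We must prove that the unitary operator $U=\FT\circ\sF^\vee$ is the identity. Decompose $E=\bigoplus E_u^\sigma$ orthogonally, according to the unipotent class $u$ and the cuspidal support $\sigma$. Superscripts $\sigma$ will denote the corresponding components. Lemma \ref{l:diff} says that
\begin{equation}\label{e:U}
(1-U)E_u\subset\mathcal Z_{d_u}.
\end{equation}
Since $U$ is unitary, its fixed space is the orthogonal complement of the image of $1-U$. In particular it contains the space $E_{\mathrm{hs}}$ of elements supported at hyperspecial vertices. Also, $\langle(1-U)x,x\rangle=0$ implies $Ux=x$. Together with \eqref{e:U}, this gives the following criterion.

\begin{lem}\label{l:crit}
Suppose that no nonzero element of $\mathcal Z_d^\sigma$ is orthogonal to all $U$-fixed vectors of $E^\sigma$. Then $U$ fixes $E_u^\sigma$ pointwise whenever $d_u\le d$. \qed
\end{lem}

\subsection{The nonprincipal series}

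\begin{prop}\label{p:nonprinc}
$U$ is the identity on $E^\sigma$ for every nonprincipal series $\sigma$.
\end{prop}

\begin{proof}
The table lists all nonprincipal series that occur at nonhyperspecial vertices. For any other nonprincipal series $E^\sigma\subset E_{\mathrm{hs}}$, and there is nothing to prove. This settles $G_2$ and $E_6$.
\[
\begin{array}{c|c|c|l}
G&\sigma&\overline K&a\text{-invariants}\\\hline
F_4&B_2&C_3A_1&5\\
&&B_4&6,\ 9\\\hline
E_7&D_4&D_6A_1&11,\ 14\\\hline
E_8&D_4&D_5A_3&13\\
&&D_8&13,\ 18,\ 21,\ 24,\ 31\\
&&E_6A_2&18\\
&&E_7A_1&17,\ 26,\ 31\\
&E_6[\theta^{\pm1}]&E_6A_2&10\\
&&E_7A_1&17\\
&E_7[\pm i]&E_7A_1&12
\end{array}
\]
The last column gives the $a$-invariants \cite[13.8, 13.9]{Car} of a set of characters of $W_K$ whose restrictions to the elliptic classes form a basis. On a factor of $W_K$ of type $A$ we take $\sgn$. On a factor of type $B$ inside a classical group we take the $\chi_{\emptyset,\beta}$, whose elliptic restrictions are the $s_\beta[-x]$. On the factor $W_3$ inside $E_7$ we take $\chi_{1,11}$, $\chi_{111,\emptyset}$ and $\chi_{\emptyset,111}$.

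A cuspidal function orthogonal to all the listed characters is zero. So $\mathcal Z^\sigma_4=0$ in $F_4$ and $\mathcal Z^\sigma_{10}=0$ in $E_7$. By Lemma \ref{l:crit} and (C2), this settles $F_4$, and it settles $d_u\le10$ in $E_7$.

\emph{The range $d_u\le16$ in $E_8$.} Let $K_\sigma$ be the parahoric subgroup that carries $\sigma$. A square-integrable character $\phi$ of the Hecke algebra of $\sigma$ has formal degree
\[
\frac{\dim\sigma}{\mathrm{vol}(K_\sigma)}\Bigl(\sum_w|\phi(T_w)|^2q_w^{-1}\Bigr)^{-1},
\]
and the first factor has order $q^{\nu-a(\sigma)}$. By \eqref{e:planch}, the sign character $\St_\sigma$ has $d_u=a(\sigma)$. This is $3$, $7$ and $11$ for $\sigma$ of type $D_4$, $E_6$ and $E_7$. In each case $\mathcal Z^\sigma_{d_u}=0$ by the table, so $U$ fixes $e(\St_\sigma)$.

For $\sigma$ of type $D_4$ we need one more fixed vector. The Hecke algebra has affine type $F_4$, with parameter $q$ on the three long nodes and $q^4$ on the two short nodes \cite{Lu3}. Let $\St'$ send the long generators to $q$ and the short generators to $-1$. Its sum is $\sum_wq^{\ell_1(w)-4\ell_2(w)}$, where $\ell_1$ and $\ell_2$ count the long and the short generators in a reduced word.

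If a root is a sum of two roots, the number of its hyperplanes separating two alcoves exceeds the sum of the numbers for the two summands by at most $1$. Each of the $12$ positive long roots is a sum of two short roots in three ways, and up to sign each short root occurs in six of these decompositions. Hence $\ell_1\le2\ell_2+12$. Also $\ell_1\le6(\ell_2+1)$, since the long nodes generate $S_4$. So the sum converges and every exponent is at most $8$. Thus $\St'$ is square-integrable with $d_u\le11$. Since $\mathcal Z^\sigma_{11}=0$, the vector $e(\St')$ is fixed.

Now let $f\in\mathcal Z_{16}^\sigma$ be orthogonal to these fixed vectors. For $\sigma$ of type $E_6$ or $E_7$, the table shows that $f$ is supported at one vertex and is determined by its pairing with $\St_\sigma$. So $f=0$. For $\sigma$ of type $D_4$, it is supported at $D_5A_3$ and $D_8$. The restriction of $\St_\sigma$ to $D_8$ has $a=31$, so orthogonality to $\St_\sigma$ kills the component at $D_5A_3$. The restriction of $\St'$ to $D_8$ is $\chi_{\emptyset,4}$, the listed character with $a=13$. So the other component vanishes too, and Lemma \ref{l:crit} applies with $d=16$.

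\emph{The remaining classes.} Put $d=10$ in $E_7$ and $d=16$ in $E_8$, and let $E^\sigma_{>d}=\bigoplus_{d_u>d}E^\sigma_u$. We claim that $\dim E^\sigma_{>d}\le1$. On $E^\sigma$, the operator $\sT^\vee$ is the scalar by which $s$ acts on the cuspidal local system. This scalar has order $2$, $3$ and $4$ for $\sigma$ of type $D_4$, $E_6$ and $E_7$ \cite{Lu3}. We now use (C2).

In $E_8$, $\sT^\vee$ permutes three sets of basis vectors, of sizes $1$, $3$ and $1$. So each eigenvalue other than $1$ has multiplicity at most one. In $E_7$, an eigenvalue other than $1$ requires $s\notin Z_{G^\vee}\Gamma_u^\circ$, so $u=A_4+A_1$. The nonidentity component of $\Gamma_u$ inverts the torus $\Gamma_u^\circ$, so it is a single conjugacy class. The centralizer of $s$ in $G^\vee$ has type $A_3A_3A_1$ \cite{Som}, and $A_{\Gamma_u}(s)/Z_{G^\vee}$ is cyclic, generated by $s$. So each eigenvalue occurs once. This proves the claim.

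Suppose that $E^\sigma_{>d}$ is spanned by $e(\pi)\neq0$, with $\pi$ irreducible. Then $\pi_1$ is induced from a weight $\vartheta$ and a representation $Y$ of $W_\vartheta$, and the character of $Y$ is nonzero on some elliptic class. At a hyperspecial vertex, $\pi_1$ restricts to $\Ind_{W_\vartheta}^{W_{\mathfrak s}}Y$. The group $W_{\mathfrak s}$ has type $F_4$, $G_2$, $A_1$ or $B_3$. Its subgroup $W_\vartheta$ is either the whole group or a product of symmetric groups with at most one factor of type $B$. In the second case the elliptic classes of $W_\vartheta$ have distinct characteristic polynomials. In both cases they remain distinct in $W_{\mathfrak s}$, so $e(\pi)$ is not orthogonal to $E_{\mathrm{hs}}$. Therefore $E^\sigma$ is spanned by $E^\sigma_{\mathrm{hs}}$ and the $E^\sigma_u$ with $d_u\le d$, and $U$ fixes all of these.
\end{proof}

\subsection{The principal series}
Let $\mathcal N$ be the image of $1-U$. By Proposition \ref{p:nonprinc}, it lies in the principal series. The involutions $\FT$ and $\sF^\vee$ conjugate $U$ to $U^{-1}$, so both preserve $\mathcal N$.

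By (F3), $\sT$ and $\sC$ are trivial on $\mathcal N$. Their normal closure is all of $\GL_2(\Z)$, so $\FT=1$ on $\mathcal N$.

The same argument applies on the dual side. For an Iwahori-spherical $\pi(u,s,\rho)$, the representation $\rho$ occurs in the cohomology of a Springer fiber of $Z_{G^\vee}(s)$. The element $s$ acts trivially there, so $\sT^\vee=1$. This cohomology is defined over $\mathbb Q$, and so are all representations of Weyl groups, so $\sC^\vee=1$. Hence $\sF^\vee=1$ on $\mathcal N$.

So $U$ fixes $\mathcal N$ pointwise. Since $\mathcal N$ is orthogonal to the fixed vectors, $\mathcal N=0$. Thus every $f_K$ in Lemma \ref{l:diff} vanishes, and Theorem \ref{t:center} is proved. \qed

\section{The group $\PGL_n$}\label{s:PGL}

The pure inner twists of $\PGL_n$ are the groups $G_a=\PGL_m(D)$, with $a\in\Z/n$ and $m=\gcd(a,n)$. The twist $G_a$ corresponds to the character $h\mapsto h^a$ of $Z_{G^\vee}=\mu_n$. An element $s\in\mu_n$ gives the character $s^\kappa$ of $G_a$, where $\kappa$ is the valuation of the reduced norm. The Iwahori--Weyl group of $G_a$ permutes the set $(\Z/n)/\langle a\rangle$, and the element of length zero with $\kappa=b$ acts as translation by $b$. Let $\sgn_a$ be the sign character of this action.

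The classes of maximal compact subgroups $K$ correspond to the subgroups $A\subset\Z/n$. Let $r$ be the index of $A$, and cut $\Z/n$ into intervals of length $r$, indexed by $A$. The pure inner twists of $\overline K$ occur in the $G_a$ with $a\in A$. Their unipotent characters correspond to the characters of $W^{(a)}=S_r^{A/\langle a\rangle}\rtimes A$.

A family is the $A$-orbit of a tuple $\mu=(\mu_i)_{i\in A}$ of partitions of $r$, and its group is the stabilizer $A_\mu$. For $a\in A_\mu$ and $\tau\in\widehat A_\mu$, put
\[
\rho_{(a,\tau)}=\sgn_a\otimes\Ind_{S_r^{A/\langle a\rangle}\rtimes A_\mu}^{W^{(a)}}\Bigl(\tau\otimes\bigotimes_{i\in A/\langle a\rangle}V_{\mu_i}\Bigr),
\]
where $A_\mu$ permutes the Specht modules $V_{\mu_i}$. The factor $\sgn_a$ gives the restriction of the Steinberg representation of $G_a$ the label $(a,1)$. With the notation \eqref{e:v}, $\FT_K$ sends $v_\mu(a,b)$ to $v_\mu(b,a)$.

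\begin{thm}\label{t:PGL}
For $G=\PGL_n$, the identity \eqref{e:main} holds for all triples and all maximal compact subgroups.
\end{thm}

\begin{proof}
Let $u$ have type $\lambda=(\lambda_1,\dots,\lambda_\ell)$. By \cite[Proposition 6.6]{ACR2} we may assume $s,h\in\mu_n$. Then $\Pi(u,s,h)=\sum_ah^a\,\pi_a\otimes s^\kappa$. Here $\pi_a$ is induced from the Steinberg representation of the Levi subgroup of $G_a$ of type $\lambda$, and $\pi_a=0$ if there is no such Levi subgroup \cite[\S6.2]{ACR2}.

Let $\mathcal C$ be the set of colorings of $\Z/n$ in which color $j$ is used $\lambda_j$ times, and $\mathcal C^a$ the subset invariant under $a$. By (L1), $(\pi_a)_1=\sgn_a\otimes\C[\mathcal C^a]$. Let $\theta_{a,b}$ be the restriction of its character to the coset $\kappa=b$ of $W^{(a)}$, extended by zero. Then
\[
\res_K\Pi(u,s,h)=\sum_{a,b\in A}h^as^b\,\theta_{a,b},
\]
and it suffices to show that $\FT_K\theta_{a,b}=\theta_{b,a}$.

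Sort the colorings by their contents $\nu=(\nu_i)_{i\in A}$ on the intervals. This gives $\C[\mathcal C^a]=\bigoplus_\nu\bigotimes_{i\in A/\langle a\rangle}\Ind_{S_{\nu_i}}^{S_r}1$, summed over the $a$-invariant $\nu$ with $\sum_{i\in A}\nu_i=\lambda$. Decompose each factor into Specht modules. The multiplicity spaces have the Kostka numbers $K_{\mu_i\nu_i}$ as dimensions.

Only the pairs $(\mu,\nu)$ fixed by $b$ contribute to $\theta_{a,b}$. For such a pair, $b$ permutes the multiplicity spaces, and its trace on their tensor product is the product of one dimension for each orbit. Hence
\[
\theta_{a,b}=\sum_{\mu}\frac1{|A_\mu|}\Bigl(\sum_\nu\prod_{i\in A/\langle a,b\rangle}K_{\mu_i\nu_i}\Bigr)v_\mu(a,b),
\]
where $\mu$ and $\nu$ are invariant under $\langle a,b\rangle$, and $\mu$ is taken modulo $A$. The coefficients depend on $a$ and $b$ only through the subgroup that they generate.
\end{proof}

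\section{A counterexample in type $E_6$}\label{s:E6}

\begin{thm}\label{t:E6}
Let $G$ be simply connected of type $E_6$, and let $K$ be the maximal parahoric subgroup of type $A_2A_2A_2$. There is an elliptic triple, with $u$ of type $D_4$, for which the two sides of \eqref{e:main} are linearly independent.
\end{thm}

\begin{proof}
The group $G^\vee$ is adjoint. Let $s$ have Kac coordinates $1$ at the three ends of the affine diagram and $0$ elsewhere. Then $Z_{G^\vee}(s)^\circ$ is the Levi subgroup $L^\vee$ of type $D_4$. The stabilizer of $s$ in $W$ is $W_s=W_L\rtimes\langle r\rangle$, where $r$ is the linear part of a rotation of order $3$ of the affine diagram \cite[Proposition 2.1]{Re3}.

Let $u$ be regular in $L^\vee$. Since $Z_{L^\vee}$ is connected, $Z_{\Gamma_u}(s)$ is an extension of $\Z/3$ by a torus. The group $\Gamma_u$ is connected of type $A_2$ \cite[13.1]{Car}. So $\Gamma_u=\PGL_3(\C)$, and $s$ has the three cube roots of unity as eigenvalues. Let $h$ permute its eigenlines cyclically. The pair $(s,h)$ is elliptic, and $(h,s)$ is conjugate to $(s,h^{-1})$. Thus $\Pi(u,h,s)=\Pi(u,s,h^{-1})$. Also $\FT_K=1$, because $\overline K$ has type $A$.

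By (A2), the three representations in the packet of $(u,s)$ are the summands of $i_L^G(\St_L\otimes\chi_s)$. Let $X$ be the root lattice of $G^\vee$. At $q=1$ this induced representation becomes the sum of the three irreducible modules
\[
Y_\phi=\Ind_{W_s\ltimes X}^{W\ltimes X}\bigl((\sgn\cdot\phi)\otimes s\bigr),\qquad\phi\in\widehat{W_s/W_L}.
\]
So these are the specializations of the three members of the packet. Every permutation of $\Z/3$ is affine. Hence, however the packet is labeled, $\Pi(u,s,h)$ and $\Pi(u,s,h^{-1})$ specialize, up to order and nonzero scalars, to
\[
Y^\pm=\sum_\phi\phi(r)^{\mp1}Y_\phi .
\]
It remains to show that $Y^+$ and $Y^-$ have linearly independent restrictions to $W_K$.

We first show that the restrictions are nonzero. The restriction of $Y^\pm$ to $W$ is induced from the function equal to $3\,\sgn$ on $r^{\pm1}W_L$ and to zero elsewhere on $W_s$. The elements $r^{\pm1}$ have order $3$ and fix a plane, so they lie in the class $2A_2$ of $W$. In Bourbaki's numbering, this class contains $w=s_1s_3s_5s_6$, which lies in $W\cap W_K$. Since $\sgn(w)=1$, the characters of both $Y^\pm$ are positive at $w$.

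Next, let $\gamma$ be a rotation of order $3$ of the alcove of $G$. It normalizes $W_K$. It is the product of an element of $W$ and the translation by a minuscule weight $\varpi$ of $G^\vee$. Conjugation by $\gamma$ therefore sends $Y_\phi$ to $Y_{\phi\phi_0}$, where $\phi_0(v)=s(v\varpi-\varpi)^{\pm1}$ with a fixed sign. Since $\varpi$ generates the weight lattice modulo $X$, the kernel of $\phi_0$ is the stabilizer of a lift of $s$ to the simply connected cover. By Steinberg's connectedness theorem this stabilizer is $W_L$. So $\phi_0(r)$ is a primitive cube root of unity.

Thus $Y^+|_{W_K}$ and $Y^-|_{W_K}$ are nonzero eigenvectors of $\gamma$, with the distinct eigenvalues $\phi_0(r)^{\pm1}$. They are linearly independent.
\end{proof}

\begin{rem}
The flip inverts the commutator of lifts of $s$ and $h$ to the simply connected cover of $G^\vee$. For $\SL_n$ the adjoint group permutes the vertices of the alcove freely, so this inversion only produces the roots of unity found in \cite{ACR1,ACR2}. In $E_6$ a rotation of order $3$ fixes a vertex, and no scalar can correct the identity there. When $G$ has connected center, the commutator is always trivial.
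\end{rem}

\begin{thebibliography}{MQYZ}
\bibitem[ACR1]{ACR1} A.-M. Aubert, D. Ciubotaru, B. Romano, \emph{A nonabelian Fourier transform for tempered unipotent representations}, Compos. Math. 161 (2025), 13--73.
\bibitem[ACR2]{ACR2} A.-M. Aubert, D. Ciubotaru, B. Romano, \emph{A nonabelian Fourier transform for tempered unipotent representations, II}, arXiv:2606.14485.
\bibitem[AMS]{AMS} A.-M. Aubert, A. Moussaoui, M. Solleveld, \emph{Affine Hecke algebras for Langlands parameters}, arXiv:1701.03593.
\bibitem[Car]{Car} R. W. Carter, \emph{Finite groups of Lie type}, Wiley, 1985.
\bibitem[Ciu]{Ciu} D. Ciubotaru, \emph{The nonabelian Fourier transform for elliptic unipotent representations of exceptional $p$-adic groups}, arXiv:2006.13540.
\bibitem[FOS]{FOS} Y. Feng, E. Opdam, M. Solleveld, \emph{On formal degrees of unipotent representations}, J. Inst. Math. Jussieu 21 (2022).
\bibitem[Fr]{Fr} I. B. Frenkel, \emph{Two constructions of affine Lie algebra representations and boson-fermion correspondence in quantum field theory}, J. Funct. Anal. 44 (1981).
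\bibitem[Kac]{Kac} V. G. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge Univ. Press, 1990.
\bibitem[La]{La} R. La, \emph{Maximality properties of generalised Springer representations of $\mathrm{SO}(N,\C)$}, arXiv:2208.10633.
\bibitem[Lu1]{Lu1} G. Lusztig, \emph{Characters of reductive groups over a finite field}, Ann. of Math. Stud. 107, 1984.
\bibitem[Lu2]{Lu2} G. Lusztig, \emph{Intersection cohomology complexes on a reductive group}, Invent. Math. 75 (1984).
\bibitem[Lu3]{Lu3} G. Lusztig, \emph{Classification of unipotent representations of simple $p$-adic groups}, Int. Math. Res. Not. (1995), 517--589.
\bibitem[Lu4]{Lu4} G. Lusztig, \emph{Cuspidal local systems and graded Hecke algebras, I}, Publ. Math. IH\'ES 67 (1988); \emph{III}, Represent. Theory 6 (2002).
\bibitem[MQYZ]{MQYZ} J.-J. Ma, C. Qiu, Z. Yun, J. Zou, \emph{Theta correspondence and Springer correspondence}, arXiv:2512.13020.
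\bibitem[MW]{MW} C. M\oe glin, J.-L. Waldspurger, \emph{Paquets stables de repr\'esentations temp\'er\'ees et de r\'eduction unipotente pour $\mathrm{SO}(2n+1)$}, Invent. Math. 152 (2003), 461--623.
\bibitem[MP]{MP} A. Moy, G. Prasad, \emph{Jacquet functors and unrefined minimal $K$-types}, Comment. Math. Helv. 71 (1996).
\bibitem[Re1]{Re1} M. Reeder, \emph{Formal degrees and $L$-packets of unipotent discrete series representations of exceptional $p$-adic groups}, J. Reine Angew. Math. 520 (2000), 37--93.
\bibitem[Re2]{Re2} M. Reeder, \emph{Euler--Poincar\'e pairings and elliptic representations of Weyl groups and $p$-adic groups}, Compos. Math. 129 (2001).
\bibitem[Re3]{Re3} M. Reeder, \emph{Torsion automorphisms of simple Lie algebras}, Enseign. Math. 56 (2010), 3--47.
\bibitem[Sh]{Sh} T. Shoji, \emph{Green functions associated to complex reflection groups}, J. Algebra 245 (2001).
\bibitem[So1]{So1} M. Solleveld, \emph{A local Langlands correspondence for unipotent representations}, Amer. J. Math. 145 (2023), 673--719.
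\bibitem[So2]{So2} M. Solleveld, \emph{Langlands parameters, functoriality and Hecke algebras}, Pacific J. Math. 304 (2020).
\bibitem[Som]{Som} E. Sommers, \emph{A generalization of the Bala--Carter theorem for nilpotent orbits}, Int. Math. Res. Not. (1998), 539--562.
\bibitem[Wa1]{Wa1} J.-L. Waldspurger, \emph{Produit scalaire elliptique}, Adv. Math. 210 (2007), 607--634.
\bibitem[Wa2]{Wa2} J.-L. Waldspurger, \emph{Repr\'esentations de r\'eduction unipotente pour $\mathrm{SO}(2n+1)$, I: une involution}, J. Lie Theory 28 (2018), 381--426.
\end{thebibliography}

\end{document}
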